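\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}

\def\cA{\mathcal{A}}
\def\hA{\widehat{\mathcal{A}}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\Tam{\mathrm{Tam}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Bijections for generalized Tamari intervals via colored trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized Tamari intervals were put in bijection with simple quadrangulations by Fusy and Humbert, who asked for a bijective proof of the product formula for intervals in the $m$-Tamari lattices. We give a bijection between generalized Tamari intervals, with colors on the East steps of the reference walk, and a simple family of edge-colored trees. With a single color it covers each generalized Tamari interval once. With $m$ colors it specializes to the $m$-Tamari lattices, and proves the formula of Bousquet-M\'elou, Fusy and Pr\'eville-Ratelle bijectively for every $m$. A second bijection explains the number $(m+1)^n(mn+1)^{n-2}$ of labelled intervals, and yields the character formula of Bousquet-M\'elou, Chapuy and Pr\'eville-Ratelle. Both constructions are instances of one correspondence between parking trees and hypertrees.
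\end{abstract}

\maketitle

\section{Introduction}
To every walk $\nu$ with steps in $\{N,E\}$, Pr\'eville-Ratelle and Viennot~\cite{PV} associate a lattice $\Tam(\nu)$, whose elements are the walks lying weakly above $\nu$. The walk $(NE)^n$ gives the Tamari lattice, and the walk $(NE^m)^n$ gives the $m$-Tamari lattice $\Tam_n^{(m)}$, which was introduced in the study of trivariate diagonal harmonics~\cite{BPR}. The intervals of the lattices $\Tam(\nu)$ are called \emph{generalized Tamari intervals}.

Intervals in $\Tam_n^{(m)}$ obey three product formulas. Extending a result of Chapoton~\cite{Ch} for $m=1$, Bousquet-M\'elou, Fusy and Pr\'eville-Ratelle~\cite{BFP} showed that their number is
\begin{equation}\label{eq:unlab}
I_n^{(m)}=\frac{m+1}{n(mn+1)}\binom{(m+1)^2n+m}{n-1}.
\end{equation}
An interval is \emph{labelled} if the North steps of its upper walk carry the labels $1,\ldots,n$, increasing along each \emph{rise} (maximal run of North steps). The group $\mathfrak{S}_n$ acts by permuting the labels and then sorting each rise. Bousquet-M\'elou, Chapuy and Pr\'eville-Ratelle~\cite{BCP} showed that the number of labelled intervals is
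\begin{equation}\label{eq:lab}
(m+1)^n(mn+1)^{n-2},
\end{equation}
and that the character of this action, at a permutation of cycle type $(\lambda_1,\ldots,\lambda_\ell)$, is
\begin{equation}\label{eq:char}
(mn+1)^{\ell-2}\prod_{k=1}^{\ell}\binom{(m+1)\lambda_k}{\lambda_k}.
\end{equation}
The proofs solve functional equations with catalytic variables, and finding a bijective proof is left as an open problem in~\cite{BFP}.

For $m=1$, bijective proofs of~\eqref{eq:unlab} are given in~\cite{BB,FH,FFN}. Bijections are also known when all walks $\nu$ with a given endpoint are taken together. Fang and Pr\'eville-Ratelle~\cite{FP} obtained non-separable maps in this way, and Fusy and Humbert~\cite[Theorem~1]{FH} obtained simple quadrangulations. In the latter bijection the runs of $\nu$ become indegrees in a minimal orientation. This gives a family of maps for $m$-Tamari intervals, but no way to count it, and the authors ask for a bijective proof of~\eqref{eq:unlab} valid for all $m$. The problem is still recorded as open in~\cite{BiF}. Very recently, Burcroff, Lee and Mou~\cite{BLM} encoded $m$-Tamari intervals by \emph{leafy trees}, which are plane trees subject to one inequality per subtree. They count these trees by solving a new catalytic equation.

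In this article, we give bijections to families of trees that are defined by local conditions only, and are therefore counted by the cycle lemma. The first one (Theorem~\ref{theo:mobile}, in Section~\ref{sec:mobile}) applies to generalized Tamari intervals in which the East steps of $\nu$ are colored from an arbitrary alphabet. One choice of alphabet gives the family considered in~\cite{FH}, and another gives $m$-Tamari intervals, hence a bijective proof of~\eqref{eq:unlab} for all $m$. The colors also determine the number of intervals for every prescribed multiset of run lengths of $\nu$ (Corollary~\ref{coro:profile}). The second bijection (Theorem~\ref{theo:labelled}, in Section~\ref{sec:labelled}) applies to intervals with labelled rises, and gives~\eqref{eq:lab} and~\eqref{eq:char}. To our knowledge these are the first bijective proofs of~\eqref{eq:unlab} for $m\geq 2$, and of~\eqref{eq:lab}.

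Both results are specializations of a recursive bijection (Theorem~\ref{theo:master}), in which a carrier sweeps through a row of trees and rewires them. Its input is a kind of fully parked tree~\cite{CC}. Duchi and Schaeffer~\cite{DS} have a different rewiring bijection, for catalytic equations of order one, while the equations for $\Tam_n^{(m)}$ have order $m$. Our sweep is inspired by the quotient-difference algorithm~\cite{Vi} and by the carriers of box-ball systems~\cite{TM}.

\section{Generalized Tamari intervals, and leafy trees}
We first recall the order from~\cite{PV}. Let $\gamma$ be a walk weakly above $\nu$, with the same endpoints. The \emph{distance} of a point of $\gamma$ is the largest number of East steps that can be taken from it without passing to the right of $\nu$. Choose a factor $EN$ of $\gamma$, and move its letter $E$ just after the next point that has the same distance as the middle point of the factor. The resulting walks are those that cover $\gamma$ in $\Tam(\nu)$.

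As in~\cite{FH}, $\cG_{i,j}$ denotes the set of triples $(\nu,\gamma,\gamma')$ where $\nu$ has $i$ East steps and $j$ North steps, and $\gamma\leq\gamma'$ in $\Tam(\nu)$. We write
\[
\nu=E^{\alpha_0}NE^{\alpha_1}\cdots NE^{\alpha_j},\qquad
\gamma=E^{\mu_0}NE^{\mu_1}\cdots NE^{\mu_j},\qquad
\gamma'=E^{\beta_0}NE^{\beta_1}\cdots NE^{\beta_j}.
\]
After deleting the initial North step of all walks, the intervals of $\Tam_n^{(m)}$ become the elements of $\cG_{mn,n-1}$ such that $\alpha_r=m$ for all $r$.

Given three such walks, draw consecutive \emph{segments} $0,\ldots,j$ on a line, where segment $r$ consists of $\alpha_r$ blue dots, then $\mu_r$ black dots, then $\beta_r$ red dots. The walk $\gamma$ is weakly above $\nu$ if and only if the blue (opening) and black (closing) dots can be matched as parentheses. Likewise $\gamma'$ is weakly above $\gamma$ if and only if the black (opening) and red (closing) dots can be matched. Both conditions hold for intervals. The following criterion is the only result on the Tamari order that we use.

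\begin{lemma}[{\cite[Lemma 5]{FH}}]\label{lem:Z}
Assume that both matchings exist. Then $\gamma\leq\gamma'$ in $\Tam(\nu)$ if and only if there is no \emph{Z-pattern}, that is, no matched blue-black pair $(u,u')$ and matched black-red pair $(z,z')$ such that $z<u<z'<u'$.
\end{lemma}

Consider a rooted plane tree in which each internal vertex has a \emph{capacity} in $\mathbb{N}$. The \emph{excess} $\chi(v)$ of a vertex $v$ is the number of leaves minus the total capacity in the subtree rooted at $v$. The tree is \emph{leafy} if all excesses are positive and the root has excess $1$. For constant capacities, this notion and the next statement are due to Burcroff, Lee and Mou~\cite{BLM}, with mirror conventions.

\begin{prop}\label{prop:leafy}
The set $\cG_{i,j}$ is in bijection with leafy trees having $j+1$ internal vertices and $i+1$ leaves. If $v_0,\ldots,v_j$ are the internal vertices in preorder, then $v_r$ has capacity $\alpha_r$ and has $\mu_r+1$ children. Writing $N$ for each internal vertex and $E$ for each leaf, in preorder, gives the word $N\gamma'E$.
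\end{prop}
\begin{proof}
By the \L ukasiewicz encoding, these rules give a bijection between plane trees with capacities and root excess $1$, and triples in which $\gamma'$ is weakly above $\gamma$. Let $v_{r^*}$ be the last internal vertex in the subtree of $v_r$. Then
\[
\chi(v_r)=1+\sum_{k=r}^{r^*}(\mu_k-\alpha_k).
\]
Starting from segment $r$, consider the first red dot that is matched with a black dot of a segment before $r$. It corresponds to the last leaf in the subtree of $v_r$, so it lies in segment $r^*$. If there is no such dot then $r^*=j$. By Lemma~\ref{lem:Z}, the triple is thus in $\cG_{i,j}$ if and only if, for every $r$, all blue dots of segment $r$ are matched in segments $r,\ldots,r^*$.

Assume that this holds. Since $k^*\leq r^*$ for $r\leq k\leq r^*$, all blue dots in segments $r,\ldots,r^*$ are matched in these segments, and so $\chi(v_r)\geq 1$. Conversely, if $\chi(v_r)\geq 1$, then these segments contain at least as many black dots as blue dots. The blue dots of segment $r$ come first, so they are matched there.
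\end{proof}

\section{Bijection with edge-colored mobiles}\label{sec:mobile}

\subsection{Colored intervals and mobiles}
An \emph{alphabet} is a set $\cA=\{1,\ldots,p\}$ in which each letter is declared \emph{strict} or \emph{weak}. A word is \emph{increasing} if it is non-decreasing and no strict letter is repeated. We set $s^+=s+1$ if $s$ is strict and $s^+=s$ if $s$ is weak. The letters that may follow $s$ in an increasing word are then those that are at least $s^+$.

An \emph{$\cA$-colored interval} is an element of $\cG_{i,j}$ in which the East steps of $\nu$ have colors in $\cA$, such that each run $E^{\alpha_r}$ carries an increasing word.

Let $\hA$ be $\cA$ with two extra strict letters $p+1$ and $p+2$. An \emph{$\cA$-mobile} is an unrooted tree with at least one edge, whose nodes are black or white, adjacent nodes being different, and whose edges have colors in $\hA$, such that:
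\begin{itemize}
\item the edges at each node are linearly ordered, and their colors form an increasing word;
\item each white node has an edge of color $p+1$ and an edge of color $p+2$.
\end{itemize}
An automorphism of a mobile fixes some node, since it preserves the bipartition. It is then the identity, because of the linear orders.

\subsection{Statement of the bijection}

\begin{theo}\label{theo:mobile}
For every alphabet $\cA$ and all $i,j\geq 0$, there is an explicit bijection between $\cA$-colored intervals in $\cG_{i,j}$ and $\cA$-mobiles having $j+1$ white nodes and $i$ edges with a color in $\cA$. For each $s\in\cA$, the number of East steps of color $s$ is mapped to the number of edges of color $s$.
\end{theo}

The proof is given in Section~\ref{sec:proofmobile}. We first draw the consequences.

\begin{corollary}\label{coro:mtam}
For $m,n\geq 1$, the intervals of $\Tam_n^{(m)}$ are in bijection with black-and-white trees that have $n$ white nodes, all of degree $m+2$, and whose edges are properly colored with $m+2$ colors. Hence $nI_n^{(m)}$ is the number of forests of $(m+1)(m+2)$ trees of arity $(m+1)^2$, with $n-1$ internal vertices in total, and~\eqref{eq:unlab} holds.
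\end{corollary}
\begin{proof}
Take $m$ strict letters, and $(i,j)=(mn,n-1)$. Then every run of $\nu$ has length $m$ and has a unique coloring, and every white node has all $m+2$ colors. Now root the mobile at one of its $n$ white nodes. Each black node has $m+1$ colors other than that of its parent edge, and each of these either is absent or leads to a white child. There are thus $(m+2)(m+1)$ slots for white grandchildren at the root, and $(m+1)^2$ slots at every other white node. By the cycle lemma, there are $\frac{r}{dk+r}\binom{dk+r}{k}$ forests of $r$ trees of arity $d$ with $k$ internal vertices. Hence
\[
nI_n^{(m)}=\frac{m+2}{(m+1)n+1}\binom{(m+1)^2n+m+1}{n-1}=\frac{m+1}{mn+1}\binom{(m+1)^2n+m}{n-1}.\qedhere
\]
\end{proof}

For $m=1$ these trees are the 3-mobiles used in~\cite[Section 5]{FH}, with their legs erased. For general $m$, Corollary~\ref{coro:mtam} and~\cite[Theorem 1]{FH} also give a bijective count of the family $\mathcal{Q}_n^{(m)}$ of quadrangulations introduced there.

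\begin{remark}
If $\cA$ is a single weak letter, then each interval has exactly one coloring, so Theorem~\ref{theo:mobile} is a bijection on $\cG_{i,j}$ itself. Let $t$ mark white nodes and $x$ mark edges of color $1$. Let $G$ count the subtrees hanging below a white node through an edge of color $2$ (equivalently $3$), and let $R$ count the sequences of subtrees hanging below a white node through edges of color $1$. Then $R=1/(1-xG^2)$ and $G=(1+tGR)/(1-xtG^2R^2)$, which is the system of bicolored ternary trees
\[
R=1+xG^2R,\qquad G=1+tR^2G.
\]
Rooting at a white node gives $(j+1)|\cG_{i,j}|=[x^it^j]\,G^2R$. By Lagrange inversion we recover the formula of~\cite{FP,FH},
\[
|\cG_{i,j}|=\frac{(2i+j+1)!\,(2j+i+1)!}{(i+1)!\,(j+1)!\,(2i+1)!\,(2j+1)!}.
\]
\end{remark}

We next refine this count by the multiset $\{\alpha_0,\ldots,\alpha_j\}$. Let $e_k$ be the $k$th elementary symmetric polynomial in $x_1,\ldots,x_p$, and let
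\[
F=\sum_{i,j\geq 0}\ \sum_{(\nu,\gamma,\gamma')\in\cG_{i,j}}t^{j+1}e_{\alpha_0}\cdots e_{\alpha_j}.
\]
Since $e_1,\ldots,e_p$ are algebraically independent, $F$ determines the number of intervals for each multiset with entries at most $p$.

\begin{corollary}\label{coro:profile}
We have $t\,\partial_tF=XY$, where $X,Y,B_s,W_s$ (for $1\leq s\leq p$) are the power series specified by
\[
\left\{
\begin{aligned}
X&=(1+Y)\prod_s(1+W_s),\qquad & B_s&=x_s(1+Y)^2\prod_{s'\neq s}(1+W_{s'}),\\
Y&=tX\prod_s(1+B_s), & W_s&=x_s\,tX^2\prod_{s'\neq s}(1+B_{s'}).
\end{aligned}
\right.
\]
\end{corollary}
\begin{proof}
Take $p$ strict letters, so that $F$ counts colored intervals, and hence mobiles. Let $X$ (resp. $Y$) count the subtrees with a black (resp. white) top node that hang from an edge of a given extra color. Let $B_s$ (resp. $W_s$) count those that hang from an edge of color $s$, this edge being included. Decomposing at the top node gives the system. Mobiles rooted at a white node are counted by $tX^2\prod_s(1+B_s)=XY$.
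\end{proof}

\subsection{A more general formulation}
We fix an alphabet $\cA$ and an integer $q\geq 1$, and call the elements of $[q]=\{1,\ldots,q\}$ \emph{types}. We use variables $x_s$ for the letters and $y_c$ for the types.

A \emph{parking forest} is a finite sequence of rooted plane trees, in which each vertex $v$ has a label $\ell(v)\in\cA$ and a set $S(v)\subseteq[q]$, such that:
\begin{itemize}
\item if $v'$ is the first child of $v$, then $\ell(v')\geq\ell(v)^+$;
\item the \emph{excess} $\chi(v)=\sum_u(1-|S(u)|)$, where $u$ ranges over the subtree of $v$, is positive.
\end{itemize}
In particular $S(v)=\emptyset$ when $v$ is a leaf. The excess of the forest is the sum of the excesses of its roots. Its \emph{weight} is $\prod_v\big(x_{\ell(v)}\prod_{c\in S(v)}y_c\big)$. A parking forest of excess $1$ consists of one tree, and is called a \emph{parking tree}.

A \emph{hypertree} is a finite non-empty set of \emph{points} $u$ with labels $\ell(u)\in\cA$, together with, for each $c\in[q]$, a partition of the points into linearly ordered \emph{lists of type $c$}, such that:
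\begin{itemize}
\item the labels along each list form an increasing word;
\item the incidence graph between points and lists (singleton lists included) is a tree.
\end{itemize}
Hypertrees are taken up to isomorphism. The weight has a factor $x_{\ell(u)}$ for each point $u$, and a factor $y_c^{k-1}$ for each list of type $c$ and length $k$.

\begin{theo}\label{theo:master}
There is an explicit weight-preserving bijection $\Psi$ from parking trees to hypertrees.
\end{theo}

\subsection{Proof of Theorem~\ref{theo:master}}
We extend $\Psi$ to forests. A parking forest of excess $k$ will be mapped to a row of $k$ rooted hypertrees, subject to a positivity condition on heights.

\subsubsection{Heights, and the canonical root}
In a hypertree rooted at a point, every other point $u$ has a parent list, and the point above that list is the \emph{parent} of $u$. If the parent list has type $c$, we say that $u$ has \emph{phase} $\phi(u)=c$. The point $u$, with everything below it, then forms a \emph{branch of type $c$} with \emph{top} $u$. Thus a branch of type $c$ is the same thing as a rooted hypertree whose root is alone in its list of type $c$.

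Roots will be given a phase in $\{\frac12,\frac32,\ldots,q+\frac12\}$, and an integer \emph{height}. The heights of the other points are then defined by
\begin{equation}\label{eq:height}
h(u')=h(u)+[\,d<\phi(u)\,]-[\,u'\text{ precedes }u\text{ in their common list}\,],
\end{equation}
where $u$ is the parent of $u'$, $d$ is the type of their common list, and $[\,\cdot\,]$ is the indicator function. The next lemma is a form of the conjugation principle for trees~\cite{Sc}.

\begin{lemma}\label{lem:root}
Every hypertree has exactly one point such that, when it is taken as the root with phase $\frac12$ and height $1$, all points have positive height.
\end{lemma}
\begin{proof}
In the incidence tree, order the neighbors of a list as in that list, and order the neighbors of a point by decreasing type. For distinct points $u,u'$, let $\delta(u,u')$ be the following sum over the interior vertices of the path from $u$ to $u'$. A vertex contributes $\frac12$ if the path leaves it through a later neighbor than the one through which it came, and $-\frac12$ otherwise. The path has one more list than it has interior points. By~\eqref{eq:height}, the height of $u'$ for the root $u$ is therefore $\delta(u,u')+\frac12$.

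The number $\delta(u,u')$ is a half-integer, and $\delta(u',u)=-\delta(u,u')$. Hence the condition $\delta(u,u')>0$ defines a tournament on the points, and we have to show that it has a unique source.

For distinct points $u,u',u''$, consider $\delta(u,u')+\delta(u',u'')+\delta(u'',u)$. All contributions cancel, except at the vertex common to the three paths. That vertex contributes either a single term, or three terms that do not all have the same sign. So the sum is $\pm\frac12$. A directed triangle would give a sum of at least $\frac32$. The tournament has thus no directed triangle, so it is transitive and has a unique source.
\end{proof}

\subsubsection{Rows}
A \emph{site} is a pair $(b,a)$ with $b\geq 1$ and $a\in\cA$, and $b$ is called its \emph{block}. Sites are arranged from left to right in lexicographic order. A \emph{row} is a finite sequence of rooted hypertrees, placed from left to right on sites. A hypertree on the site $(b,a)$ must have root label $a$. A site holds at most one hypertree if $a$ is strict, and any number of them if $a$ is weak.

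If the $k$th hypertree is in block $b$, then its root is given the height
\begin{equation}\label{eq:rootheight}
k-b+1.
\end{equation}
For $0\leq c\leq q$, the row is \emph{positive at time $c$} if all points have positive height when all roots have phase $c+\frac12$. In a positive row the $k$th hypertree lies in a block $b\leq k$. For $1\leq s\leq p+1$ we define:
\begin{itemize}
\item $\cR_s^c(k)$, the set of rows of $k$ hypertrees that are positive at time $c$ and do not use the sites $(1,1),\ldots,(1,s-1)$;
\item $\cL_s^c$ (for $c\geq 1$), the set of possibly void sequences of branches of type $c$ whose top labels form an increasing word in letters $\geq s$, and in which all points have positive height when the tops have height $1$.
\end{itemize}
The weight of any of these objects has a factor $x_{\ell(u)}$ for each point $u$, and a factor $y_{\phi(u)}$ for each point of integer phase. For a single rooted hypertree this agrees with the previous definition.

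\subsubsection{The sweep}
The following lemma is the main step.

\begin{lemma}\label{lem:sweep}
For $c\in[q]$, $1\leq s\leq p+1$ and $k\geq 0$, there is a bijection
\[
\cR_s^{c-1}(k)\ \sqcup\ \cR_s^{c-1}(k+1)\ \longrightarrow\ \cL_s^c\times\cR_s^{c}(k).
\]
It preserves the weight on the first set, and multiplies it by $y_c$ on the second.
\end{lemma}
\begin{proof}
\emph{The moves.} We write a rooted hypertree as $(L,v,L')$. Here $L$ and $L'$ are the sequences of branches that precede and follow the root in its list of type $c$. The remaining part $v$, which contains the root, is itself a branch of type $c$. A \emph{carrier} travels through the row from right to left. It is either \emph{empty}, or \emph{loaded} with a pair $(L\mid L')$ of sequences of branches of type $c$, both of which may be void. It has three moves.
\begin{itemize}
\item \emph{Pick-up.} An empty carrier removes the hypertree $(L,v,L')$ just on its left, and becomes $(L\mid vL')$.
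\item \emph{Exchange.} A carrier $(M\mid M')$ passes the hypertree $(L,v,L')$ just on its left, turns it into $(M,v,M')$, and becomes $(L\mid L')$.
\item \emph{Drop.} A carrier $(Lv\mid L')$ leaves the hypertree $(L,v,L')$ just on its right, and becomes empty.
\end{itemize}

\emph{The route.} For $0\leq a\leq p$, the \emph{gap} $(b,a)$ is the place in block $b$ that has exactly $a$ sites of this block on its left. A \emph{state} at this gap consists of a carrier and of a row that does not use the sites $(1,1),\ldots,(1,s-1)$. If the carrier is $(L\mid L')$, we require that the top labels of $LL'$ form an increasing word, with those of $L$ at most $a$ and those of $L'$ greater than $a$.

The carrier goes from the gap $(k+1,p)$ to the gap $(1,s-1)$. On passing from $(b,0)$ to $(b-1,p)$, a load $(\ \mid L')$ is rewritten as $(L'\mid\ )$, which is clearly a bijection on states. On passing from $(b,a)$ to $(b,a-1)$, it crosses the site $(b,a)$ as follows. Call the carrier \emph{ready} if it is loaded and $L$ ends with a branch of top label $a$.
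\begin{itemize}
\item If $a$ is strict, the carrier first drops if it is ready. Then, if the site initially held a hypertree, the carrier picks it up if empty, and exchanges with it if loaded.
\item If $a$ is weak, the carrier first treats the hypertrees of the site from right to left, by a pick-up if it is empty and by an exchange if it is loaded. Then it drops if it is ready.
\end{itemize}

We check that this crossing is a bijection from states at $(b,a)$ to states at $(b,a-1)$. For $a$ strict there are six situations, depending on the carrier and on the number of hypertrees on the site. Below, ``with $a$'' means loaded with a branch of top label $a$, and ``without $a$'' means loaded with no such branch.
\[
\begin{array}{l|l|l}
\text{before}&\text{moves}&\text{after}\\ \hline
\text{empty},\ 0&\text{none}&\text{empty},\ 0\\
\text{empty},\ 1&\text{pick-up}&\text{with }a,\ 0\\
\text{with }a,\ 0&\text{drop}&\text{empty},\ 1\\
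\text{with }a,\ 1&\text{drop, pick-up}&\text{with }a,\ 1\\
\text{without }a,\ 0&\text{none}&\text{without }a,\ 0\\
\text{without }a,\ 1&\text{exchange}&\text{without }a,\ 1
\end{array}
\]
Each situation occurs once in the last column, and each line is a bijection.

For $a$ weak, an empty carrier at an empty site is left unchanged, and we set this case aside. Let $Z$ be the set of pairs formed by a sequence of hypertrees with root label $a$, and by a load $(L\mid L')$ with increasing top labels, at most $a$ in $L$ and at least $a$ in $L'$. The possible initial pick-up is a bijection from the inputs onto $Z$, since it has occurred exactly when $L'$ starts with the label $a$. The exchanges permute $Z$. Finally the possible drop, which occurs exactly when $L$ ends with the label $a$, is a bijection from $Z$ onto the outputs.

\emph{Heights are preserved.} At any moment of the sweep, we give phase $c-\frac12$ to the roots on the left of the carrier, and phase $c+\frac12$ to those on its right. Roots have the height~\eqref{eq:rootheight}, except that we subtract $1$ for roots on the right of an empty carrier. Suppose that the carrier is in block $b$ and has $e$ hypertrees on its left, and put $g=e-b+2$. If it is loaded with $(L\mid L')$, we give height $g-1$ to the tops of $L$ and height $g$ to the tops of $L'$.

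Consider a hypertree $(L,v,L')$ with root height $h$. By~\eqref{eq:height}, the tops of $L$ and $L'$ have heights $h-1$ and $h$ if it is on the left of the carrier, and heights $h$ and $h+1$ if it is on the right. The heights inside $v$ are the same whether its top has phase $c-\frac12$, $c$ or $c+\frac12$. Now, with $e$ and $g$ taken before the move:
\begin{itemize}
\item in a pick-up, the root has height $h=e-b+1$, and afterwards $g$ has the value $h$;
\item in an exchange, the root keeps its height $h=e-b+1$, and $g$ goes from $h+1$ to $h$;
\item in a drop, the new root has height $(e+1)-b+1-1=g-1$;
\item in a change of block, $g$ increases by $1$, while $L'$ becomes $L$.
\end{itemize}
In each case the points involved keep their heights. So do the other roots, since for those on the right a change of rank is compensated by the carrier becoming empty or loaded. Hence every point keeps its height throughout the sweep.

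Call a state \emph{positive} if all its points have positive height. Its \emph{charge} is the number of hypertrees, minus $1$ if the carrier is empty, and this is also invariant. The sweep is thus a bijection between the positive states of charge $k$ at the two ends of the route.

\emph{The two ends.} Take such a state at the gap $(k+1,p)$. A root on the right of the carrier would have height at most $k-(k+2)+1<0$, so there is none. If the carrier is loaded, then $L'$ is void by definition, and $L$ is void because $g-1=0$. These states are therefore the rows in $\cR_s^{c-1}(k)$ with the load $(\ \mid\ )$, and the rows in $\cR_s^{c-1}(k+1)$ with an empty carrier.

At the gap $(1,s-1)$, all hypertrees are on the right of the carrier. If it were empty, there would be $k+1\geq 1$ of them, and the first root would have height at most $0$. So it is loaded, with $g=1$, and $L$ is void. These states are therefore the pairs formed by $L'\in\cL_s^c$ and by a row in $\cR_s^c(k)$.

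Finally, labels never change, and neither do the integer phases other than $c$. The number of points of phase $c$ thus increases by the net number of roots lost, which is $0$ on the first set and $1$ on the second.
\end{proof}

\subsubsection{The recursive construction}
Theorem~\ref{theo:master} follows from Lemma~\ref{lem:root} and from the case $k=1$ of the next statement.

\begin{lemma}
For $k\geq 0$, there is a weight-preserving bijection $\Psi$ from parking forests of excess $k$ to $\cR_1^0(k)$. For $k\geq 1$ it preserves the label of the first root.
\end{lemma}
\begin{proof}
We use induction on the number of vertices, the empty forest being sent to the empty row. A non-empty parking forest is the same thing as a quadruple $(s,S,P',P'')$. Here $s$ and $S$ are the label and the set of the first root, $P'$ is the forest of its children, and $P''$ is the forest of the remaining trees. The only constraints are that $P'$ is empty or has first root label at least $s^+$, and that $k':=\chi(P')-|S|\geq 0$. The excess of the whole forest is $1+k'+\chi(P'')$.

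By induction, $P'$ corresponds to a row in $\cR^0_{s^+}(k'+|S|)$. Apply Lemma~\ref{lem:sweep} to it for $c=1,\ldots,q$ in turn, the carrier being initially empty exactly when $c\in S$. For given $s$ and $k'$, this is a bijection from the pairs $(S,P')$ to the tuples
\[
(L_1,\ldots,L_q,R)\in\cL^1_{s^+}\times\cdots\times\cL^q_{s^+}\times\cR^q_{s^+}(k'),
\]
and it multiplies the weight of $P'$ by $\prod_{c\in S}y_c$. Let $T$ be the hypertree whose root has label $s$ and is followed by $L_c$ in its list of type $c$, for each $c$. The image of the forest is the row made of $T$ on the site $(1,s)$, then $R$ on its own sites, then $R''=\Psi(P'')$ shifted to the right by $k'+1$ blocks.

We compute the heights in this row at time $0$. The root of $T$ and the tops of the $L_c$ have height $1$. Each root of $R$ gains one unit of height, while its phase goes from $q+\frac12$ to $\frac12$. By~\eqref{eq:height}, the other points of $R$ keep their heights. So do all points of $R''$. The row is therefore positive at time $0$.

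Conversely, take a non-empty row that is positive at time $0$. Its first hypertree $T$ has root height $1$. This root comes first in each of its lists, since a point preceding it would have height $0$. So $T$ is given by a label $s$ and by sequences $L_c\in\cL^c_{s^+}$. Let $R$ be the maximal sequence of hypertrees after $T$ whose roots have height at least $2$, and let $k'$ be its length. The same computation of heights shows that $R\in\cR^q_{s^+}(k')$. The next root, if any, has height $1$, so it lies in block $k'+2$. The rest of the row is thus an arbitrary row positive at time $0$, shifted by $k'+1$ blocks. This inverts the construction.
\end{proof}

For example, take three strict letters and $q=2$. Consider a root with label $1$ and set $\{1,2\}$, whose children are two leaves labelled $3$ and $2$, in this order. The children give the row with the point $3$ on the site $(1,3)$ and the point $2$ on the site $(2,2)$. The first carrier picks up $2$, enters block $1$ as $(2\mid\ )$, exchanges with $3$, and ends as $(\ \mid\ )$. The second carrier picks up the remaining hypertree. The non-singleton lists of the result are $(2,3)$, of type $1$, and $(1,3)$, of type $2$.

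\subsection{Proof of Theorem~\ref{theo:mobile}}\label{sec:proofmobile}
A \emph{chain} of a plane tree is a maximal sequence of vertices in which each vertex is the first child of the previous one. The chains partition the vertices, and each of them ends at a leaf.

\begin{lemma}\label{lem:special}
Let $s$ be a strict letter and $c$ a type. For a parking tree $P$, the following are equivalent:
\begin{itemize}
\item every chain of $P$ contains the label $s$, and $c\in S(v)$ for every internal vertex $v$;
\item every list of type $c$ in $\Psi(P)$ contains the label $s$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $d$ be the total degree of the weight in the variables $x$, and let $d_1,d_2$ be its degrees in $x_s,y_c$. In $P$, $d_1$ is at most the number of leaves, and $d_2$ is at most the number of internal vertices. In $\Psi(P)$, $d_1$ is at most the number of lists of type $c$, which is $d-d_2$. Both conditions thus state that $d_1+d_2=d$.
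\end{proof}

We now encode parking trees by words. In a depth-first traversal, write $U_\sigma$ when descending a chain with label word $\sigma$, and write $D_{S(v)}$ when leaving the subtree of an internal vertex $v$. We say that $U_\sigma$ opens $|\sigma|-1$ parentheses and has \emph{value} $1$, and that $D_S$ closes one parenthesis and has value $1-|S|$. A \emph{span} is a factor that goes from a letter $U$ to a letter $D$ closing one of its parentheses, both ends included. The value of the span that ends at the letter of $v$ is $\chi(v)$. Hence parking trees correspond to the well-parenthesized words of total value $1$ in which all spans have positive value. We call these words \emph{admissible}.

In an admissible word, every non-empty prefix of the word, or of a span, has positive value. This follows by induction on the length, since such a prefix is obtained from a shorter one by appending a letter $U$ or a span.

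By Proposition~\ref{prop:leafy}, an $\cA$-colored interval is a leafy tree $\tau$ in which each internal vertex $v$ carries an increasing word $\sigma_v$, whose length is its capacity. We associate with it a word $w(\tau)$, for the alphabet $\hA$ and $q=2$. In a depth-first traversal of $\tau$, we write
\begin{itemize}
\item $U_{\sigma_v(p+1)(p+2)}$ on reaching an internal vertex $v$,
\item $D_{\{1\}}$ at each leaf,
\item $D_{\{1,2\}}$ on leaving the subtree of an internal vertex other than the root.
\end{itemize}

\begin{lemma}\label{lem:word}
The mapping $\tau\mapsto w(\tau)$ is a bijection from $\cA$-colored intervals to the admissible words in which every $U_\sigma$ contains $p+1$ and $p+2$, and every $D_S$ contains $1$.
\end{lemma}
\begin{proof}
The three kinds of letters have values $1$, $0$ and $-1$. Since non-empty prefixes have positive value, every such admissible word is $w(\tau)$ for a unique plane tree $\tau$ with words $\sigma_v$, if we temporarily allow childless internal vertices. It remains to show that, for any such tree $\tau$, the word $w(\tau)$ is admissible if and only if $\tau$ is leafy. Note that leafy trees have no childless internal vertex.

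For $v$ internal, let $w_v$ be the factor that describes the subtree of $v$, without the letter written on leaving it. The non-empty prefixes of $w_v$ have positive value, and that letter brings the value to $0$. So $w(\tau)$ is admissible if and only if it has as many opening as closing parentheses and, for every $v$, the parentheses opened by the first letter of $w_v$ are closed within $w_v$.

In $w_v$, the number of closing parentheses minus the number of opening ones is $\chi(v)-1$, where $\chi$ is the excess in $\tau$. The first condition thus means that the root has excess $1$. If the second holds for all $v$, then all parentheses opened in $w_v$ are closed in $w_v$, so that $\chi(v)\geq 1$. Conversely, if $\chi(v)\geq 1$, then the parentheses opened by the first letter of $w_v$ are closed within $w_v$.
\end{proof}

We apply Lemma~\ref{lem:special} with $c=1$, for $s=p+1$ and for $s=p+2$. It shows that $\Psi$ maps the words of Lemma~\ref{lem:word} bijectively onto the hypertrees in which every list of type $1$ contains the labels $p+1$ and $p+2$. View the lists of type $1$ as white nodes, the lists of type $2$ as black nodes, and each point as an edge joining its two lists, colored by its label. These hypertrees are then exactly the $\cA$-mobiles. The number of occurrences of each letter is preserved, and the letter $p+1$ occurs $j+1$ times. This proves Theorem~\ref{theo:mobile}.\qed

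\section{Bijection for labelled intervals}\label{sec:labelled}
An \emph{$\cA$-labelled interval} of $\Tam_n^{(m)}$ is an interval in which the $n$ North steps of the upper walk have labels in $\cA$, forming an increasing word along each rise. An \emph{$\cA$-labelled $m$-tree} is an unrooted black-and-white tree, adjacent nodes being different, such that:
\begin{itemize}
\item each white node has a label in $\cA$, and has exactly $m+1$ edges, of types $1,\ldots,m+1$;
\item at each black node, the edges of each type are linearly ordered, and the labels of their white ends form an increasing word.
\end{itemize}
If there are $n$ white nodes then there are $mn+1$ black nodes. As for mobiles, there is no non-trivial automorphism. For $m=1$ and a single weak letter, these trees are the bicolored blossoming trees of~\cite{FFN}.

\begin{theo}\label{theo:labelled}
For every alphabet $\cA$ and all $m,n\geq 1$, there is an explicit bijection between $\cA$-labelled intervals of $\Tam_n^{(m)}$ and $\cA$-labelled $m$-trees with $n$ white nodes. It preserves the multiset of labels.
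\end{theo}
\begin{proof}
By Proposition~\ref{prop:leafy}, an interval is a leafy tree with $n$ internal vertices, all of capacity $m$. The North steps of the upper walk are the internal vertices, and the rises are the non-empty sequences obtained by removing the leaf from a chain. Label all leaves by a new strict letter $p+1$. Take $q=m+1$, and put $S(v)=[q]$ at every internal vertex. The two notions of excess then agree. We obtain exactly the parking trees with $n$ internal vertices in which every chain contains $p+1$ and every internal vertex has all types.

By Lemma~\ref{lem:special}, these correspond to the hypertrees in which every list ends with a point of label $p+1$, and which have $n$ other points. In the incidence tree, merge each list with its last point, and call the resulting vertices black. The other points become white nodes, and we obtain the $\cA$-labelled $m$-trees.
\end{proof}

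\begin{corollary}\label{coro:labelled}
Let $M=mn+1$ and $n_1+\cdots+n_p=n$. The number of intervals of $\Tam_n^{(m)}$ whose upper walk has non-decreasing labels along each rise, with $n_s$ labels equal to $s$ for each $s$, is
\[
\frac{1}{M^2}\prod_{s=1}^p\frac{M}{M+n_s}\binom{(m+1)(M+n_s)}{n_s}.
\]
Moreover, formulas~\eqref{eq:lab} and~\eqref{eq:char} hold.
\end{corollary}
\begin{proof}
Root the $m$-tree at one of its $M$ black nodes. Suppose first that each of the labels $1,\ldots,n$ is used once, so that the linear orders are forced. Each white node chooses the type of its parent edge, in $m+1$ ways. It also chooses its parent, among the root and the $mn$ black children of white nodes, in such a way that no cycle is formed. Deleting repeatedly the smallest white node with no white descendant, and recording its parent, gives a Pr\"ufer code for these choices. There are thus $M^{n-1}$ of them, and~\eqref{eq:lab} follows.

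In general, take $p$ weak letters. Let $V$ count the rooted $m$-trees, with weight $x_s$ per label $s$. Let $A_s$ count the subtrees that hang from a black node by an edge of a given type and have top label $s$. At a non-root black node, the parent edge splits one sequence of equal labels in two. Hence
\[
V=\prod_s(1-A_s)^{-(m+1)},\qquad A_s=x_s\left(\frac{V}{1-A_s}\right)^m.
\]
Let $B(z)=1+zB(z)^{m+1}$ be the series of $(m+1)$-ary trees. The second equation gives $1/(1-A_s)=B(x_sV^m)$, so that $V=\prod_sB(x_sV^m)^{m+1}$. By the cycle lemma, the part of degree $n$ in $V$ is $\frac1M[z^n]\prod_sB(x_sz)^{(m+1)M}$. Forgetting the root, the generating polynomial of the labelled intervals is
\begin{equation}\label{eq:frob}
\frac{1}{M^2}[z^n]\prod_sB(x_sz)^{(m+1)M}.
\end{equation}
The coefficients of the powers of $B$ count forests, and this gives the stated product.

This polynomial is also the sum, over all intervals, of the complete symmetric polynomial $h_\rho$, where $\rho$ lists the lengths of the rises. It is therefore the Frobenius characteristic of the action of $\mathfrak{S}_n$, in $p$ variables. Since $(m+1)\log B(z)=\sum_{k\geq 1}\binom{(m+1)k}{k}z^k/k$, the expression~\eqref{eq:frob} equals
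\[
\frac{1}{M^2}[z^n]\exp\Big(M\sum_{k\geq 1}\binom{(m+1)k}{k}\frac{z^k}{k}\sum_sx_s^k\Big).
\]
Its expansion in power sums, for $p\geq n$, is~\eqref{eq:char}.
\end{proof}

\section{Link to Kronecker moduli}
Chapoton observed that~\eqref{eq:unlab} is the Euler characteristic of a moduli space of representations of the Kronecker quiver with $m+2$ arrows, see~\cite{ACMR}. This Euler characteristic had been computed by Weist~\cite{We}, by counting torus fixed points that are described by edge-colored trees of the kind found in Corollary~\ref{coro:mtam}. The corollary thus explains the coincidence bijectively.

More generally, when all letters are strict, the series $w_{s,c}$ of branches of type $c$ with top label $s$ satisfy
\[
w_{s,c}=x_sy_c\prod_{s'\neq s}\ \prod_{c'\neq c}(1+w_{s',c'}).
\]
This system appears in the work of Reineke and Weist~\cite{RW} on complete bipartite quivers. On the other side, our admissible words resemble the tight gradings of~\cite{BLM}. It is plausible that the equality of generating functions behind Theorem~\ref{theo:master} can also be derived from the theory of scattering diagrams. No result of that theory is used above.

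\begin{remark}
The sweeps move colors from one run of $\nu$ to another, so the mobile does not display the order of the runs. Corollary~\ref{coro:profile} gives the number of intervals summed over all rearrangements of $(\alpha_0,\ldots,\alpha_j)$. We do not obtain a formula for each individual walk $\nu$, and in particular not for general rational Tamari lattices.
\end{remark}

\end{document}
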